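\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title[Non-Stein orthogonal complex structures]{Non-Stein orthogonal complex structures\\ on Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complete simply connected Hermitian manifold with flat Levi-Civita connection is a Euclidean space $\R^{2n}$ with an orthogonal complex structure. It is known to be biholomorphic to $\C^n$ when $n=2$, and when $n=3$ under a finite energy hypothesis. We show that this uniformization fails for every $n\ge5$. There are continuum many pairwise non-biholomorphic orthogonal complex structures on $\R^{2n}$, none of them Stein, and infinitely many of them are algebraic. As $n$ varies, these structures encode every Stein manifold without entire curves. We also determine, up to passing to a vector bundle, the varieties which arise from algebraic structures: they are exactly the bases of affine bundles whose total space is an affine space. Some of the statements involve the kernels of sums and differences of complex structures, which were used by Dou, Jin, Ren and Sabadini to study sedenionic power series.
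\end{abstract}

\maketitle

\section{Introduction}

A complete simply connected flat K\"ahler manifold is $\C^n$. If the K\"ahler condition is dropped and the Levi-Civita connection is still required to be flat, one obtains the Euclidean space $\R^{2n}$ together with an integrable complex structure $J$ such that each $J_x$ is an orthogonal map. Such a $J$ is called an orthogonal complex structure. Wood \cite{Wood} proved that on $\R^4$ it must be constant, and Salamon and Viaclovsky \cite{SV} extended this result to complements of small closed sets.

For $n\ge3$ there are non-constant examples, see Baird and Wood \cite{BW}. The simplest ones are the warped products on $\C\times\R^4$, in which a constant structure on the second factor depends holomorphically on the first. Borisov, Salamon and Viaclovsky \cite{BSV} proved that a structure of finite energy on $\R^6$ is conformally a warped product, and that the resulting complex manifold is biholomorphic to $\C^3$. Their energy hypothesis serves to make the graph of $J$ in the twistor space algebraic. In every dimension they showed that an asymptotically constant structure is constant, and they left open the classification for $n\ge4$. Periodic structures were classified for $n=3$ by Khan, Yang and Zheng \cite{KYZ}; for recent work on flat tori see Wang, Yau and Zheng \cite{WYZ}. Uniformization of complete Hermitian manifolds with flat Chern connection is studied by Li, Wu and Yang \cite{LWY}.

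The coarsest part of the classification problem is the uniformization question:
\begin{quote}
\emph{Which complex manifolds have the form $(\R^{2n},J)$ with $J$ orthogonal? Is $(\R^{2n},J)$ always biholomorphic to $\C^n$, at least when $J$ is algebraic?}
\end{quote}
We answer the second question negatively for all $n\ge5$. We answer the first one for algebraic structures, up to passing to vector bundles. We do not determine the least $n$ for which uniformization fails.

Our results are related to the work of Dou, Jin, Ren and Sabadini \cite{DJRS} on sedenionic $*$-power series. They attach to a complex structure $I$ the space $\ker(1,I)$ and observe that two such spaces meet along $\ker(I-J)$. Hence two slices are linked exactly when $I-J$ is a zero divisor. They then split the algebra orthogonally into $\ker(I-J)$, $\ker(I+J)$ and a remainder, see \cite[Section 6]{DJRS}. Both steps have counterparts here. We show that, for an orthogonal complex structure on the whole of $\R^{2n}$, the spaces $x+\ker(1,J_x)$ fibre $\C^{2n}$; an affine version of the first step then shows that \emph{every} difference $J_x-J_y$ is a zero divisor. Our construction resembles the second step: we prescribe the two kernels $\ker(J_x\pm I)$, and so turn any fibration of $\C^n$ by affine subspaces into an orthogonal complex structure on $\R^{2n}$.

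Several other ingredients are borrowed. The local relation between complex structures and null planes is classical twistor theory, see \cite{BSV}, and so is the device of changing the sign of a complex structure on a subbundle, see \cite{ES}. Our basic fibration of $\C^5$ by lines is due to Winkelmann \cite{Wi}. Asok and Doran \cite{AD} used polynomial variants of it to produce families of $\mathbb A^1$-contractible varieties. The degree reduction in Section \ref{sc-straight} is in the spirit of \cite{BCW}.

Section \ref{sc-main} contains the definitions and the statements. Section \ref{sc-prelim} collects basic facts on null planes and affine bundles. In Section \ref{sc-null} we identify orthogonal complex structures with null fibrations of $\C^{2n}$. In Section \ref{sc-dec} we construct complex structures from orthogonal decompositions. In Section \ref{sc-straight} we straighten the fibres of an affine bundle and classify the algebraic case. The counterexamples are distinguished from one another in Section \ref{sc-final}.

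\section{Main results}\label{sc-main}

Let $\mathcal C_n$ be the set of orthogonal maps $I$ of $\R^{2n}$ with $I^2=-1$. We extend the Euclidean product to a complex bilinear form on $\C^{2n}=\R^{2n}\otimes\C$. For $I\in\mathcal C_n$ we regard the space $\ker(1,I)$ of \cite{DJRS} as a subspace of $\C^{2n}$, namely
\begin{equation*}
K(I):=\{a+ib:\ a,b\in\R^{2n},\ a+Ib=0\}=\{h+iIh:h\in\R^{2n}\}.
\end{equation*}
This is the space of $(0,1)$-vectors of $I$.

A \emph{null plane} is an $n$-dimensional complex affine subspace of $\C^{2n}$ on whose direction the bilinear form vanishes. The directions of null planes are precisely the spaces $K(I)$. Since $\C^{2n}=\R^{2n}\oplus K(I)$, each null plane has exactly one real point. Thus the smooth quasi-projective set $\mathcal Z_n$ of all null planes is diffeomorphic to $\R^{2n}\times\mathcal C_n$. It is the twistor space of $\R^{2n}$.

\begin{defn}
An \emph{orthogonal complex structure} on $\R^{2n}$ is a smooth map $J:\R^{2n}\to\mathcal C_n$, $x\mapsto J_x$, which is integrable as an almost complex structure. Its graph is
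\begin{equation*}
X_J:=\{x+K(J_x):x\in\R^{2n}\}\subset\mathcal Z_n .
\end{equation*}
We call $J$ \emph{algebraic} if $X_J$ is an algebraic subvariety of $\mathcal Z_n$.
\end{defn}

By Proposition \ref{pr-twistor}, $X_J$ is a complex submanifold of $\mathcal Z_n$ biholomorphic to $(\R^{2n},J)$, and we identify the two.

\begin{example}\label{ex-main}
Write the points of $\R^{10}=\C^5$ as $z=(a_1,a_2,b_1,b_2,t)$, and set
\begin{equation*}
v(z):=(0,0,a_1,a_2,1+a_1b_2-a_2b_1).
\end{equation*}
This vector never vanishes. With the standard Hermitian product, define
\begin{equation*}
J_zh:=i\left(h-2\,\frac{\langle h,v(z)\rangle}{|v(z)|^2}\,v(z)\right),\qquad h\in\C^5 .
\end{equation*}
Proposition \ref{pr-family} shows that $J$ is an algebraic orthogonal complex structure and that
\begin{equation*}
X_J\cong\Big(\{a_1c_2-a_2c_1=\delta(1+\delta)\}\setminus\{a_1=a_2=0,\ \delta=-1\}\Big)\times\C .
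\end{equation*}
The removed set has codimension two, so $X_J$ is not Stein.
\end{example}

An \emph{entire curve} in a complex manifold $Y$ is a non-constant holomorphic map $\C\to Y$. Our first result shows how far uniformization fails.

\begin{thm}\label{thm-main}
The following statements hold.
\begin{enumerate}[\upshape (i)]
\item For each $n\ge5$ there are continuum many orthogonal complex structures $J$ on $\R^{2n}$ such that the manifolds $X_J$ are pairwise non-biholomorphic and none of them is Stein. Infinitely many of these structures are algebraic.
\item Let $n\ge6$. To each finite set $S\subset\C$ with at least two points one can attach an algebraic orthogonal complex structure $J_S$ on $\R^{2n}$ such that, if $X_{J_S}$ and $X_{J_{S'}}$ are biholomorphic, then so are $\C\setminus S$ and $\C\setminus S'$.
\item To each connected Stein manifold $Y$ one can attach an orthogonal complex structure $J_Y$ on some Euclidean space, algebraic if $Y$ is an affine variety, with the following properties. The manifold $X_{J_Y}$ is the complement of an analytic set of codimension two in a normal Stein space whose singular locus is a vector bundle over $Y$. If $Y,Y'$ contain no entire curves and $X_{J_Y},X_{J_{Y'}}$ are biholomorphic, then $Y,Y'$ are biholomorphic.
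\end{enumerate}
\end{thm}

By (ii), already on $\R^{12}$ the complex manifolds defined by algebraic structures have moduli of arbitrarily large dimension.

To describe what survives of uniformization we need one more notion. An \emph{affine bundle} is a locally trivial torsor under a vector bundle, in the holomorphic or in the algebraic category. A function on its total space is \emph{fibrewise affine} if its restriction to each fibre is affine.

\begin{defn}
A \emph{linear fibration} is an affine bundle $p:\C^N\to B$ over a complex manifold for which the coordinates of $\C^N$ are fibrewise affine. Its fibres are affine subspaces of $\C^N$, and their directions form a subbundle $L\subset B\times\C^N$, the \emph{direction bundle}. A \emph{null fibration} is a linear fibration of $\C^{2n}$ whose fibres are null planes.
\end{defn}

\begin{thm}\label{thm-structure}
Let $J$ be an orthogonal complex structure on $\R^{2n}$. The planes $x+K(J_x)$ are the fibres of a null fibration $\C^{2n}\to X_J$, which is algebraic if $J$ is. In particular,
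\begin{equation}\label{eq-zd}
x-y\notin\ker(J_x-J_y)^\perp\qquad\text{for all }x\ne y .
\end{equation}
Moreover:
\begin{enumerate}[\upshape (i)]
\item if $X_J$ is Stein, then $X_J\times\C^n$ is biholomorphic to $\C^{2n}$;
\item if there is $I\in\mathcal C_n$ with $\ker(J_x+I)=\{0\}$ for all $x$, then $X_J$ is biholomorphic to $\C^n$;
\item if $J$ is algebraic, then $X_J$ is quasi-affine.
\end{enumerate}
\end{thm}

For algebraic structures, the existence of such a bundle is the only stable restriction on the underlying variety. Varieties are complex, irreducible and separated.

\begin{thm}\label{thm-stable}
For a smooth variety $B$ the following statements are equivalent:
\begin{enumerate}[\upshape (i)]
\item the total space of some algebraic vector bundle over $B$ is isomorphic to $X_J$, for an algebraic orthogonal complex structure $J$ on some Euclidean space;
\item the total space of some algebraic affine bundle over $B$ is isomorphic to an affine space.
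\end{enumerate}
\end{thm}

No linearity of the fibres is assumed in (ii). For instance, (ii) holds whenever $\C^N\to B$ is an algebraic principal bundle under a vector group.

Theorems \ref{thm-structure}, \ref{thm-stable} and \ref{thm-main} are proved in Sections \ref{sc-null}, \ref{sc-straight} and \ref{sc-final}, respectively.

\section{Some properties of null planes and affine bundles}\label{sc-prelim}

We start with an affine version of \cite[Proposition 6.1]{DJRS}.

\begin{prop}\label{pr-incidence}
Let $I,J\in\mathcal C_n$ and $x,y\in\R^{2n}$. Then
\begin{equation*}
K(I)\cap K(J)=\{-Ib+ib:b\in\ker(I-J)\}.
\end{equation*}
The planes $x+K(I)$ and $y+K(J)$ meet if and only if $x-y\in\ker(I-J)^\perp$.
\end{prop}

\begin{proof}
The point of $x+K(I)$ with imaginary part $b$ is $x-Ib+ib$. It lies on $y+K(J)$ if and only if $x-y=(I-J)b$. The case $x=y=0$ gives the first claim. Since $I-J$ is skew-symmetric, its image is $\ker(I-J)^\perp$, and this gives the second.
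\end{proof}

Given $I\in\mathcal C_n$, choose unitary coordinates $z=(z_1,\dots,z_n)$ on $(\R^{2n},I)$. Let $z_k$ and $\zeta_k$ be the complex linear extensions of $z_k$ and $\bar z_k$ to $\C^{2n}$. In the coordinates $(z,\zeta)$ the real points are given by $\zeta=\bar z$, the quadratic form is $z\cdot\zeta=\sum z_k\zeta_k$, and $K(I)=\{z=0\}$. The null planes with direction close to $K(I)$ are
\begin{equation}\label{eq-chart}
\{(z,\zeta):z+M\zeta=w\},\qquad w\in\C^n,\quad M^T=-M,
\end{equation}
and $(w,M)$ are holomorphic coordinates on $\mathcal Z_n$. The next fact is classical; we include its short proof.

\begin{prop}\label{pr-twistor}
If $J$ is an orthogonal complex structure, then $x\mapsto x+K(J_x)$ is a closed holomorphic embedding of $(\R^{2n},J)$ into $\mathcal Z_n$.
\end{prop}

\begin{proof}
The map is a smooth section of $\mathcal Z_n\to\R^{2n}$, hence a closed embedding. In a chart \eqref{eq-chart} it is given by functions $M$ and $w=z+M\bar z$. The $(0,1)$-vectors of $J$ are spanned by
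\begin{equation*}
V_k:=\partial_{\bar z_k}-\sum_jM_{jk}\partial_{z_j},\qquad k=1,\dots,n .
\end{equation*}
The bracket $[V_k,V_l]$ has no $\partial_{\bar z}$-component, so integrability forces it to vanish. This means $V_kM_{jl}=V_lM_{jk}$. The array $V_kM_{jl}$ is thus symmetric in $k,l$ and skew in $j,l$, and therefore zero. It follows that $V_kw_j=-M_{jk}+M_{jk}=0$ as well.
\end{proof}

We shall use the following standard results.
\begin{enumerate}[\upshape (A)]
\item An affine bundle over a Stein manifold, or an algebraic affine bundle over an affine variety, has a section and so is a vector bundle.
\item Holomorphic vector bundles over a contractible Stein manifold are trivial \cite{Gr}. Algebraic vector bundles over $\C^N$ are trivial \cite{Qu,Su}.
\item A bijective morphism from a variety onto a smooth variety is an isomorphism.
\item A variety is quasi-affine if it is covered by affine open sets $\{f\ne0\}$ with $f$ globally regular. A coherent sheaf on a quasi-affine variety is generated by finitely many global sections.
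\end{enumerate}

\begin{prop}\label{pr-qa}
If $p:\C^N\to B$ is an algebraic affine bundle over a smooth variety, then $B$ is quasi-affine.
\end{prop}

\begin{proof}
Let $U\subset B$ be a non-empty affine open set. Its complement is empty or of pure codimension one, so $p^{-1}(B\setminus U)$ is the zero set of a polynomial $Q$. On each fibre, $Q$ is either identically zero or nowhere zero. As the fibres are affine spaces, $Q$ is constant on them. Using local sections of $p$ we get $Q=f\circ p$ with $f$ regular on $B$. Hence $U=\{f\neq0\}$, and (D) applies.
\end{proof}

\section{Null fibrations}\label{sc-null}

In this section we show that orthogonal complex structures on $\R^{2n}$ and null fibrations of $\C^{2n}$ are the same objects. For an orthogonal complex structure $J$ put
\begin{equation*}
\widetilde X_J:=\{(\Pi,\xi)\in X_J\times\C^{2n}:\xi\in\Pi\}.
\end{equation*}
By Proposition \ref{pr-twistor} this is a complex manifold of dimension $2n$. It is an affine bundle over $X_J$, and the coordinates of $\xi$ are fibrewise affine.

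\begin{prop}\label{pr-q}
The projection $q:\widetilde X_J\to\C^{2n}$ is a biholomorphism.
\end{prop}

\begin{proof}
We argue in three steps.

(i) \emph{The map $q$ is proper, of degree $\pm1$.} Parametrize $\widetilde X_J$ by the real point $x$ of $\Pi$ and the imaginary part $b$ of $\xi$. Then $q=q_1$, where
\begin{equation*}
q_\tau(x,b):=x-\tau J_xb+ib,\qquad \tau\in[0,1].
\end{equation*}
Since $|J_xb|=|b|$, we have $|b|=|\operatorname{Im}q_\tau|$ and $|x|\le|\operatorname{Re}q_\tau|+|\operatorname{Im}q_\tau|$. So $q_\tau$ is a proper homotopy from the diffeomorphism $q_0$ to $q$.

(ii) \emph{The fibres of $q$ are finite.} Each fibre is a compact analytic subset of $X_J$. Being a complex submanifold of a quasi-projective manifold, $X_J$ has a K\"ahler form $\omega$. This form is exact because $X_J$ is contractible. A compact irreducible analytic set $A\subset X_J$ of dimension $d>0$ would satisfy $\int_A\omega^d>0$, contrary to Stokes' theorem.

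(iii) By (i) and (ii), $q$ is a finite holomorphic map between connected manifolds of the same dimension. It is therefore a branched covering, and its number of sheets is the absolute value of its degree, which is $1$. So $q$ is bijective, and hence biholomorphic.
\end{proof}

\begin{prop}\label{pr-converse}
Let $P:\C^{2n}\to B$ be a null fibration, and define $J_x\in\mathcal C_n$ by $P^{-1}(P(x))=x+K(J_x)$ for $x\in\R^{2n}$. Then $J$ is an orthogonal complex structure and $X_J$ is biholomorphic to $B$. If $P$ is algebraic, then $J$ is algebraic and $X_J\cong B$ as varieties.
\end{prop}

\begin{proof}
Each fibre has exactly one real point, and $\ker dP_x=K(J_x)$ is complementary to $\R^{2n}$. Hence $P|_{\R^{2n}}$ is a diffeomorphism onto $B$. Since $h+iJ_xh\in\ker dP_x$, we have $dP_x(J_xh)=i\,dP_x(h)$ for all $h\in\R^{2n}$. So $J$ is the pull-back of the complex structure of $B$, and it is integrable.

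If $P$ is algebraic, then $\beta\mapsto P^{-1}(\beta)$ is an injective morphism $B\to\mathcal Z_n$ with image $X_J$. This image is constructible and closed in the classical topology, so it is a subvariety. It is smooth by Proposition \ref{pr-twistor}, and (C) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-structure}]
By Proposition \ref{pr-q}, the composition of $q^{-1}$ with $\widetilde X_J\to X_J$ is a null fibration $P$ with the stated fibres. If $J$ is algebraic, then $q$ is an isomorphism of varieties by (C), so $P$ is algebraic. Distinct fibres are disjoint, and Proposition \ref{pr-incidence} gives \eqref{eq-zd}.

(i) The manifold $X_J$ is contractible, so $P$ is a trivial bundle by (A) and (B).

(ii) By Proposition \ref{pr-incidence}, $K(-I)\cap K(J_x)=\{0\}$ for all $x$. Hence the $n$-dimensional space $K(-I)$ meets each fibre of $P$ in exactly one point. The restriction $K(-I)\to X_J$ of $P$ is a holomorphic bijection, and thus a biholomorphism.

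(iii) This is Proposition \ref{pr-qa}.
\end{proof}

\begin{rmk}
By \eqref{eq-zd}, the map $J_x-J_y$ is never invertible. For $n=2$, the structures with a given orientation are the multiplications by unit imaginary quaternions, and the difference of two distinct ones is invertible. Thus \eqref{eq-zd} contains Wood's theorem. As in \cite{DJRS}, new phenomena appear only in the presence of zero divisors.
\end{rmk}

\section{Complex structures from orthogonal decompositions}\label{sc-dec}

Let $I$ be the standard complex structure of $\R^{2N}=\C^N$. A structure $J\in\mathcal C_N$ which commutes with $I$ is the same thing as an $I$-invariant orthogonal decomposition
\begin{equation*}
\R^{2N}=\ker(J+I)\oplus_\perp\ker(J-I).
\end{equation*}
We let this decomposition vary with the point.

\begin{defn}
Let $p:\C^N\to B$ be a linear fibration with direction bundle $L$. The \emph{reversed structure} of $p$ is the map $J:\C^N\to\mathcal C_N$ determined by
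\begin{equation*}
\ker(J_z+I)=L_{p(z)},\qquad \ker(J_z-I)=L_{p(z)}^\perp .
\end{equation*}
\end{defn}

\begin{prop}\label{pr-reverse}
The reversed structure $J$ of a linear fibration $p$ is an orthogonal complex structure on $\R^{2N}$, and $X_J$ is biholomorphic to the total space of the dual bundle $L^*$. If $p$ is algebraic, then so are $J$ and this isomorphism.
\end{prop}

\begin{proof}
Use the coordinates $(z,\zeta)$ of Section \ref{sc-prelim} on $\C^{2N}$, and regard $\zeta$ as the linear form $h\mapsto h\cdot\zeta$ on $\C^N$. Let $L^\circ\subset B\times\C^N$ be the annihilator of $L$, and define
\begin{equation*}
P:\C^{2N}\to L^*,\qquad P(z,\zeta):=\big(p(z),\,\zeta|_{L_{p(z)}}\big).
\end{equation*}
The fibre of $P$ through $(z,\zeta)$ is
\begin{equation*}
\big(z+L_{p(z)}\big)\times\big(\zeta+L^\circ_{p(z)}\big),
\end{equation*}
and $P$ is an affine bundle under the pull-back of $L\oplus L^\circ$. Its fibres have dimension $N$, and the form $z\cdot\zeta$ vanishes on their directions. So $P$ is a null fibration, and it is algebraic if $p$ is.

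By Proposition \ref{pr-converse}, it remains to check that $K(J_z)=L_{p(z)}\times L^\circ_{p(z)}$. If $h\in L_{p(z)}$, then $h+iJ_zh=h-iIh$ has coordinates $(2h,0)$. If $h\in L_{p(z)}^\perp$, then $h+iJ_zh=h+iIh$ has coordinates $(0,2\bar h)$. The conjugate of $L_{p(z)}^\perp$ is $L^\circ_{p(z)}$, so the claim follows.
\end{proof}

We apply this to a family of fibrations by lines. Let $m\ge0$ and let $F(\delta,s)$ be an entire function on $\C\times\C^m$ with
\begin{equation}\label{eq-F}
F(0,s)=1\qquad\text{for all }s\in\C^m .
\end{equation}
With $a,c\in\C^2$, set
\begin{align*}
W_F&:=\{(a,c,\delta,s)\in\C^{5+m}:\ a_1c_2-a_2c_1=\delta F(\delta,s)\},\\
E_F&:=\{(a,c,\delta,s)\in\C^{5+m}:\ a=0,\ F(\delta,s)=0\}\subset W_F .
\end{align*}
The case $m=0$, $F=1+\delta$ of the fibration constructed below is Winkelmann's example \cite{Wi}.

\begin{prop}\label{pr-family}
There is an orthogonal complex structure $J^F$ on $\R^{10+2m}$, algebraic if $F$ is a polynomial, such that
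\begin{equation*}
X_{J^F}\cong(W_F\setminus E_F)\times\C .
\end{equation*}
\end{prop}

\begin{proof}
Write the points of $\C^{5+m}$ as $(a,b,t,s)$ with $a,b\in\C^2$ and $t\in\C$. Put $\delta:=a_1b_2-a_2b_1$ and $F:=F(\delta,s)$. The formula
\begin{equation*}
\tau\cdot(a,b,t,s):=(a,\ b+\tau a,\ t+\tau F,\ s),\qquad\tau\in\C,
\end{equation*}
preserves $\delta$, and so defines an action of $\C$. If $a=0$, then $\delta=0$ and $F=1$ by \eqref{eq-F}. Hence the orbits are affine lines, with the nowhere vanishing invariant direction vector $v=(0,a,F,0)$.

The map
\begin{equation*}
p(a,b,t,s):=(a,\ Fb-ta,\ \delta,\ s)
\end{equation*}
is invariant and takes values in $B:=W_F\setminus E_F$. The set $B$ is covered by the open sets $\{a_1\ne0\}$, $\{a_2\ne0\}$ and $\{F\ne0\}$. Over these sets, each orbit meets the hyperplane $\{b_1=0\}$, $\{b_2=0\}$ or $\{t=0\}$, respectively, in exactly one point. The restriction of $p$ to the corresponding part of the hyperplane is an isomorphism onto the open set. Indeed, by the equation of $W_F$, its inverse is given respectively by
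\begin{equation*}
(b,t)=\Big(\big(0,\tfrac{\delta}{a_1}\big),-\tfrac{c_1}{a_1}\Big),\qquad
(b,t)=\Big(\big(-\tfrac{\delta}{a_2},0\big),-\tfrac{c_2}{a_2}\Big),\qquad
(b,t)=\Big(\tfrac cF,\,0\Big).
\end{equation*}
Thus $B$ is smooth and $p:\C^{5+m}\to B$ is a principal $\C$-bundle. It is a linear fibration whose direction bundle is trivialized by $v$. Let $J^F$ be its reversed structure, and apply Proposition \ref{pr-reverse}.
\end{proof}

For $m=0$ and $F=1+\delta$ we obtain Example \ref{ex-main}. There $\ker(J_z+I)$ is a single complex line at every point. So the hypothesis of Theorem \ref{thm-structure} (ii) cannot be weakened to allow such a kernel.

\section{Straightening affine bundles}\label{sc-straight}

In this section everything is algebraic. In order to apply Proposition \ref{pr-reverse} to an arbitrary affine bundle $\C^N\to B$, we have to make its fibres into affine subspaces. We do this by adding variables.

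We use Jouanolou's construction \cite{Jo} in the quasi-affine case. Let $B$ be open in an affine variety $\overline B$, and let $\overline B\setminus B$ be the common zero set of regular functions $\varphi_1,\dots,\varphi_r$. Then
\begin{equation}\label{eq-jou}
T:=\Big\{(\beta,g)\in\overline B\times\C^r:\ \sum_j\varphi_j(\beta)g_j=1\Big\}
\end{equation}
is an affine variety and an affine bundle over $B$. Its ring of regular functions is generated by the functions on $\overline B$ and the $g_j$, all of which are fibrewise affine.

\begin{defn}
Let $P\to B$ be an affine bundle with $P\cong\C^N$, and let $d\ge1$. The bundle has \emph{height at most $d$} if $P$ has a global coordinate system whose members are polynomials of degree at most $d$, with complex coefficients, in finitely many fibrewise affine regular functions.
\end{defn}

A bundle of height at most $1$ is a linear fibration with respect to such a coordinate system.

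\begin{prop}\label{pr-finite}
Let $P_0\to B$ be an affine bundle over a smooth variety, with $P_0$ isomorphic to an affine space. Then there is an affine bundle $P\to B$ of finite height.
\end{prop}

\begin{proof}
By Proposition \ref{pr-qa}, $B$ is quasi-affine. Let $T$ be as in \eqref{eq-jou} and set $P:=P_0\times_BT$. This is an affine bundle over $B$. It is also an affine bundle over $P_0$, so it is an affine space by (A) and (B).

The fibrewise affine functions on $P_0$ form a locally free sheaf on $B$. By (D), this sheaf is generated by global sections $h_1,\dots,h_k$. Locally on $B$, the fibre coordinates of $P_0$ are then linear combinations of the $h_j$, so the $h_j$ define a closed embedding $P_0\to B\times\C^k$. By base change, $P$ is a closed subvariety of the affine variety $T\times\C^k$. Consequently the ring of regular functions on $P$ is generated by that of $T$ and by the $h_j$. Hence it is generated by fibrewise affine functions, and the height is finite.
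\end{proof}

\begin{prop}\label{pr-reduce}
Let $p:P\to B$ have height at most $d$, where $d\ge2$. Then, for some $m$, the bundle $p\times\mathrm{id}:P\times\C^m\to B\times\C^m$ has height at most $d-1$.
\end{prop}

\begin{proof}
Choose coordinates $x=(x_1,\dots,x_N)$ on $P$ and fibrewise affine functions $f=(f_1,\dots,f_m)$ with $x=G(f)$, where $G$ is a polynomial map of degree at most $d$. Let $y$ be the coordinates of $\C^m$, and put
\begin{equation*}
y':=y+f,\qquad x':=x-G(y')=G(f)-G(y+f).
\end{equation*}
The changes $(x,y)\mapsto(x,y')$ and $(x,y')\mapsto(x',y')$ are triangular automorphisms. So $(x',y')$ is a coordinate system on $P\times\C^m$.

The $y_j$ are functions on the new base, so the $y'_j$ are fibrewise affine. Expand $x'$ as a polynomial in $y$ and $f$. Every monomial contains at least one factor $y_j$, and hence at most $d-1$ factors taken from $f$. If it has no factor from $f$, it is constant on the fibres. Otherwise, we absorb all the factors $y_j$ into one factor $f_l$, which remains fibrewise affine. In both cases the monomial is a product of at most $d-1$ fibrewise affine functions.
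\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stable}]
(ii)$\Rightarrow$(i) By Proposition \ref{pr-finite} there is an affine bundle $P\to B$ of finite height, under some vector bundle $L_0$. Repeated use of Proposition \ref{pr-reduce} gives an $m$ for which $P\times\C^m\to B\times\C^m$ is a linear fibration in suitable coordinates. Its direction bundle is the pull-back of $L_0$. By Proposition \ref{pr-reverse}, its reversed structure $J$ is algebraic and $X_J\cong L_0^*\times\C^m$. This is a vector bundle over $B$.

(i)$\Rightarrow$(ii) Let $E\to B$ be a vector bundle with $E\cong X_J$. By Theorem \ref{thm-structure}, there is an affine bundle $\C^{2n}\to E$ and $E$ is quasi-affine. Through the zero section, $B$ is quasi-affine too. Let $T\to B$ be as in \eqref{eq-jou}, and set
\begin{equation*}
E':=E\times_BT,\qquad W:=\C^{2n}\times_BT .
\end{equation*}
Since $W$ is an affine bundle over $\C^{2n}$, it is an affine space by (A) and (B). The variety $E'$ is a vector bundle over $T$, so it is affine. Therefore the affine bundle $W\to E'$ is a vector bundle by (A).

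It follows that $E'$ and $T$ are retracts of the affine space $W$. A vector bundle on a retract is the restriction of its own pull-back, so it is trivial by (B). Hence
\begin{equation*}
W\cong E'\times\C^n\cong T\times\C^k
\end{equation*}
for some $k$. The projection $T\times\C^k\to B$ is the required affine bundle.
\end{proof}

\section{The failure of uniformization}\label{sc-final}

It remains to distinguish the manifolds of Proposition \ref{pr-family}. We do so by recovering the removed set from the holomorphic functions. For $F$ satisfying \eqref{eq-F}, write
\begin{equation*}
X_F:=(W_F\setminus E_F)\times\C,\qquad \widehat X_F:=W_F\times\C .
\end{equation*}
We use two classical facts, see \cite{GR}. A hypersurface whose singular set has codimension at least two in it is normal. On a normal complex space, holomorphic functions extend across analytic sets of codimension at least two.

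\begin{prop}\label{pr-envelope}
The space $\widehat X_F$ is normal and Stein, and the following hold.
\begin{enumerate}[\upshape (i)]
\item If $F$ has a zero, then $\widehat X_F\setminus X_F$ has codimension two and $X_F$ is not Stein.
\item Every biholomorphism $X_F\to X_G$ extends to a biholomorphism $\widehat X_F\to\widehat X_G$.
\end{enumerate}
\end{prop}

\begin{proof}
The differential of the equation of $W_F$ vanishes at a point of $W_F$ exactly when $a=c=0$ and $d(\delta F)=0$. At $\delta=0$ we have $\partial_\delta(\delta F)=1$. Therefore
\begin{equation}\label{eq-sing}
\Sing W_F=\{a=c=0,\ F=0,\ dF=0\}.
\end{equation}
This set has codimension at least four in $W_F$. So $\widehat X_F$ is a normal closed hypersurface of $\C^{6+m}$, and in particular it is Stein. If $E_F$ is not empty, it has dimension $m+2$, while $W_F$ has dimension $m+4$. In all cases, $X_F$ is dense in $\widehat X_F$ and every holomorphic function on $X_F$ extends to $\widehat X_F$.

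(i) Take a sequence in $X_F$ converging to a point of $E_F\times\C$. It has no accumulation point in $X_F$, but every holomorphic function is bounded on it. So $X_F$ is not holomorphically convex.

(ii) Extend the components of the biholomorphism, viewed as a map into the affine space containing $\widehat X_G$. By density, the extension takes values in $\widehat X_G$. Do the same for the inverse map. Again by density, the two extensions are inverse to each other.
\end{proof}

\begin{prop}\label{pr-cancel}
Let $Y,Y'$ be complex manifolds without entire curves. If the total spaces of vector bundles over $Y$ and $Y'$ are biholomorphic, then so are $Y$ and $Y'$.
\end{prop}

\begin{proof}
A fibre is a union of complex lines through its origin. Hence the biholomorphism, followed by the projection to $Y'$, is constant on each fibre and induces a holomorphic map $Y\to Y'$. The inverse biholomorphism induces the inverse map.
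\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
In each part we take the structure $J^F$ of Proposition \ref{pr-family} for a suitable function $F$.

(i) Let $m=n-5$ and let $\Sigma$ be a non-empty subset of $\{2,3,\dots\}$. By Weierstrass' theorem there is an entire function $F_\Sigma$ of $\delta$ alone, with $F_\Sigma(0)=1$, which vanishes to order $k$ at $\delta=k$ for each $k\in\Sigma$ and has no other zeros. When $\Sigma$ is finite we choose a polynomial. By Proposition \ref{pr-envelope} (i), $X_{F_\Sigma}$ is not Stein.

For a hypersurface germ $\{\phi=0\}$, the Tjurina algebra $\mathcal O/(\phi,\partial\phi)$ depends only on the germ as a complex space. By \eqref{eq-sing}, the singular points of $\widehat X_{F_\Sigma}$ are those with $a=c=0$ and $\delta=k\in\Sigma$. At such a point the Tjurina algebra is
\begin{equation*}
\mathcal O_{m+1}[\epsilon]/(\epsilon^{k-1}),\qquad \epsilon=\delta-k,
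\end{equation*}
where $\mathcal O_{m+1}$ is the ring of convergent power series in $m+1$ variables. The least power of its nilradical which vanishes is the $(k-1)$-st. So $\widehat X_{F_\Sigma}$ determines $\Sigma$. By Proposition \ref{pr-envelope} (ii), distinct sets $\Sigma$ give non-biholomorphic manifolds $X_{F_\Sigma}$. There are continuum many such sets, and the finite ones give algebraic structures.

(ii) Let $m=n-5\ge1$ and
\begin{equation*}
F(\delta,s):=1-\delta\prod_{\sigma\in S}(s_1-\sigma).
\end{equation*}
Then
\begin{equation*}
\widehat X_F\setminus X_F=E_F\times\C\cong(\C\setminus S)\times\C^{m+2}.
\end{equation*}
By Proposition \ref{pr-envelope} (ii), this manifold is determined by $X_F$. By Picard's theorem, $\C\setminus S$ contains no entire curves, and Proposition \ref{pr-cancel} gives the claim.

(iii) Embed $Y$ as a closed submanifold of some $\C^k$. Its ideal sheaf has a bounded number of local generators, so it is generated by finitely many entire functions $g_1,\dots,g_r$, see \cite{Kr}. If $Y$ is an affine variety, we take an algebraic embedding and polynomial generators. With $s=(y,\lambda)\in\C^k\times\C^r$, set
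\begin{equation*}
F(\delta,y,\lambda):=(1-\delta)^2+\delta\sum_{j=1}^r\lambda_jg_j(y).
\end{equation*}
This function satisfies \eqref{eq-F} and has zeros.

We now solve $F=0$, $dF=0$. The first equation gives $\delta\ne0$. The derivatives in $\lambda$ then give $g_1(y)=\dots=g_r(y)=0$, that is, $y\in Y$. Now $F=(1-\delta)^2$ forces $\delta=1$, and $\partial_\delta F=0$ holds automatically. The derivatives in $y$ give $\sum_j\lambda_j\,dg_j(y)=0$. By \eqref{eq-sing},
\begin{equation*}
\Sing\widehat X_F\cong\Big\{(y,\lambda)\in Y\times\C^r:\ \sum_j\lambda_j\,dg_j(y)=0\Big\}\times\C .
\end{equation*}
At every point of $Y$ the differentials $dg_j$ span the conormal space, so they have constant rank. Hence $\Sing\widehat X_F$ is a vector bundle over $Y$. Together with Proposition \ref{pr-envelope} (i), this proves the first property of $J_Y:=J^F$.

Finally, by Proposition \ref{pr-envelope} (ii), a biholomorphism $X_{J_Y}\to X_{J_{Y'}}$ induces a biholomorphism between the two singular loci. If $Y$ and $Y'$ contain no entire curves, they are biholomorphic by Proposition \ref{pr-cancel}.
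\end{proof}

\end{document}
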